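\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eb}{\bar{\mathcal{E}}}

\begin{document}

\title{Laser-Assisted Pion Decay beyond the Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We return to the disputed question of whether a laser field changes the lifetime of the charged pion. The rate of $\pi^-\to l^-\bar\nu_l$ is obtained in a plane wave of any shape, polarization and intensity, with all photon exchanges summed and with the pion structure included through order $p^4$ of chiral perturbation theory. For analytic waveforms we prove that the rate is an elementary Laplace integral up to an exponentially small remainder. This gives the violation of the sum rule in closed form, with an explicit error bound. If $\chi\ll m_e/m_\pi$ is the rest-frame field in units of $m_\pi^2/|e|$, a low-frequency wave changes the proper lifetime by the fraction $-0.69\,\chi_{\rm rms}^2$ and the ratio $R_{e/\mu}$ by the fraction $+43\,\chi_{\rm rms}^2$. The second sign is opposite to that for a pointlike pion and is fixed by the chiral anomaly. A finite pulse changes the decay probability by an amount that stays finite as the observation time grows. The longer lifetime and weaker electron channel reported earlier are traced to a truncated photon sum.
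\end{abstract}

\maketitle

\section{Introduction}

The growth of laser intensities has renewed interest in the behavior of unstable particles in electromagnetic waves \cite{Review}, and the effect on their lifetimes remains disputed. A large change of the muon lifetime was claimed in \cite{Liu} and contested in \cite{NF,Dicus}. More recently, King and Liu \cite{KL} argued that interference between decays before and after a finite pulse can halve the muon decay rate, and that the mechanism extends to other weak decays of charged particles.

For a pointlike pion, the decay in monochromatic and constant crossed fields was calculated by Nikishov, Ritus and Narozhny \cite{NR}. It has long been understood that total rates in weak, slowly varying fields receive only corrections quadratic in the field strength \cite{NR,Akhmedov}. Mouslih \textit{et al.} \cite{Mouslih} summed the photon channels of a circularly polarized wave numerically. They found a longer lifetime when the sum is cut off, which they attributed to the Zeno effect, and no change once the sum rule is saturated. They also found that the field favors the muon over the electron. Gomez Dumm, Noguera and Scoccola \cite{GNS} added the hadronic form factors that a background field allows, which are also important in magnetic fields \cite{Magnetic,AT}. For circular polarization they wrote the width as a sum of Bessel functions. From an asymptotic approximation they concluded that the main correction is proportional to the vector form factor and is suppressed as $(\omega/m_\pi)^{4/3}$.

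Our aim is to determine the complete sum, with hadronic structure, for any waveform and with a controlled error. We obtain an exact rate, Eq.~(\ref{rate}), an elementary representation of it, Eq.~(\ref{laplace}), and its leading terms with a remainder bound, Eq.~(\ref{main}). None of these restricts the intensity parameter $\xi=|e|E_0/(m_\pi\omega)$. They show that the sum rule is not exact, that the lifetime becomes shorter, and that the electron channel gains. The integration over final states follows a method known for nonlinear Compton scattering \cite{Dinu}, and time-domain methods for total decay rates appear in \cite{Akhmedov}. The pointlike $\chi^2$ term belongs to the crossed-field theory of \cite{NR} and is not claimed as new.

We work at lowest order in the Fermi constant $G$, in a classical plane wave and without radiative corrections. We set $\hbar=c=1$, use the metric $(+,-,-,-)$, and write $M=m_\pi$. Section II contains the derivations, Sec.~III applies them to the lifetime and branching ratio, and Sec.~IV concludes.

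\section{Outline of the theory}

\subsection{Current and amplitudes}

Consider
\begin{equation}
\pi^-(P)\longrightarrow l^-(p)+\bar\nu_l(k'),\qquad l=e,\mu,
\end{equation}
in a transverse potential $A^\mu(n\cdot x)$ with $n=(1,0,0,1)$. Both charged particles have charge $q=-|e|$. With $\Pi_\mu=i\partial_\mu-qA_\mu$ and the pion wave function $\phi$, the hadronic current is, up to a phase,
\begin{equation}\label{current}
H^\mu=f\,\Pi^\mu\phi-\frac{iq}{M}\big(F_AF^{\mu\nu}+iF_V\tilde F^{\mu\nu}\big)\Pi_\nu\phi .
\end{equation}
Here $F^{i0}=E^i$, $\tilde F^{i0}=B^i$ and $f\simeq130$ MeV. The constants $F_V,F_A>0$ are the form factors of $\pi\to l\nu\gamma$ \cite{BEG,PDG}.

In a plane wave, Eq.~(\ref{current}) is the full current through order $p^4$ of two-flavor chiral perturbation theory \cite{GL}. The tree graphs give it with $F_V=M/(4\pi^2f)$ from the anomaly and $F_A=M(\bar l_6-\bar l_5)/(24\pi^2f)$, as in a magnetic field \cite{AT}. Every one-loop graph is a tadpole. It involves the pion propagator at coincident points, acted on by at most one covariant derivative or by $\Pi^2$. The plane-wave propagator is a straight Wilson line times a free propagator whose squared mass is shifted by $O((x-x')^2)$ \cite{BK}, so the tadpoles keep their vacuum values. The other corrections to the pion wave equation contain $F_{\mu\nu}F^{\mu\nu}$ or $\partial_\mu F^{\mu\nu}$, which vanish. Thus $\phi$ is the Volkov function with the physical mass. What follows holds for the current (\ref{current}) with any real constants $F_V,F_A$.

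Define
\begin{equation}
\rho=\frac{m_l^2}{M^2},\qquad \delta=1-\rho,\qquad g_\pm=\frac{M(F_V\pm F_A)}{2f}.
\end{equation}
Set $M=1$ and boost along the wave so that $n\cdot P=1$. Then $n\cdot x$ equals the proper time $\tau$ on the pion trajectory, and we use $t=\tau/2$. Transverse vectors are written as complex numbers:
\begin{equation}
a(t)=-q(A^1+iA^2),\qquad \E(t)=\dot a(t)=2q(E^1+iE^2),
\end{equation}
where $\mathbf E$ is the field in the instantaneous rest frame of the pion. A bar denotes the conjugate function, $\bar a(t)=a(t^*)^*$. We assume that $\E$ is smooth and that it and its derivatives are bounded. Two local invariants will be needed:
\begin{equation}
\chi=\tfrac12|\E|=\frac{|q\mathbf E|}{M^2},\qquad \eta=\tfrac18\,{\rm Im}(\Eb\dot\E).
\end{equation}
For a circular wave of helicity $\pm1$ and rest-frame frequency $\omega$, $\eta=\pm\chi^2\omega/M$.

Let $u=n\cdot k'$, $s=1-u$, $v=u/s$, and $z=r+a(t)$ with $r=P_\perp-k'_\perp/u$. The Volkov and antineutrino phases combine into $e^{i\Phi(t)}$, with
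\begin{equation}
\dot\Phi=v(\rho+|z|^2)-\delta .
\end{equation}
The Volkov spinor factor is the null rotation that shifts the transverse momentum by $a(t)$. At each $t$, a further null rotation takes us to the pion rest frame and leaves $F^{\mu\nu}$ unchanged. In that frame the lepton and the antineutrino have transverse momenta $uz$ and $-uz$. The left-handed components of the two lepton states, those of the antineutrino, and the current without its phase are
\begin{equation}
\frac1{\sqrt s}\binom{s}{-uz},\quad \frac1{\sqrt s}\binom{0}{\sqrt\rho},\quad \sqrt u\binom1z,\quad
H_\mu\bar\sigma^\mu=f\begin{pmatrix}1&-ig_+\Eb\\ ig_-\E&1\end{pmatrix}.
\end{equation}
The first contraction contains $s-u|z|^2=\rho-s\dot\Phi$, and $\dot\Phi e^{i\Phi}$ is a total derivative, which we drop. The two amplitudes are then $\sqrt2\,GV_{ud}f\sqrt v\,\mathcal A_j$, with
\begin{equation}\label{amp}
\mathcal A_1=\rho-i\big(sg_+\Eb z+ug_-\E\bar z\big),\qquad
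\mathcal A_2=\sqrt\rho\,\big(z+ig_-\E\big).
\end{equation}
For circular polarization, their Fourier components reproduce Eqs.~(4.30)--(4.39) of \cite{GNS}, with $(f_V,f_{A2},f_{A3})/f_{A1}=-(F_V,F_A,0)/(Mf)$. The phase space is $du\,u^2d^2r/(16\pi^3us)$, so the decay probability is
\begin{equation}\label{prob}
\mathsf P=\frac{G^2|V_{ud}|^2f^2}{8\pi^3}\int_0^\infty\! dv\,u^2\!\int\! d^2r\sum_{j=1,2}\Big|\int dt\,\mathcal A_je^{i\Phi}\Big|^2 .
\end{equation}

\subsection{The exact rate}

Write the two times in (\ref{prob}) as $t_{1,2}=t\pm\theta/2$, and let $\langle\cdot\rangle$ be the average over the segment between them. Put
\begin{gather}
y=i\theta,\qquad \sigma=\langle a\bar a\rangle-\langle a\rangle\langle\bar a\rangle,\qquad \mu=\rho+\sigma,\qquad X=y\mu,\nonumber\\
b_j=a(t_j)-\langle a\rangle,\qquad \E_j=\E(t_j),\\
U_1=\Eb_1b_1,\quad V_1=\E_1\bar b_1,\quad U_2=\E_2\bar b_2,\quad V_2=\Eb_2b_2 .\nonumber
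\end{gather}
The quantity $\mu$ is the squared Kibble mass of the lepton \cite{BK}. With $\zeta=r+\langle a\rangle$, the phase difference is $\theta[v(\mu+|\zeta|^2)-\delta]$, and $z(t_j)=\zeta+b_j$. The $\zeta$ integral is therefore Gaussian. It gives the factor $i\pi/(v\theta)$ and the replacement $|\zeta|^2\to i/(v\theta)$, and its convergence factor places the $\theta$ contour above the origin. We find $\mathsf P=\int W_l\,d\tau$, where
\begin{gather}
\frac{W_l(t)}{\Gamma_l}=\frac1{2\pi\rho\delta^2}\int_{-\infty}^{\infty}d\theta\,e^{-\delta y}K,\qquad
K=\int_0^\infty dv\,e^{vX}\Big[\frac{s^2T_1}{y^2}-\frac{usT_0}{y}\Big],\label{rate}\\
T_0=\big[\rho-i(sg_+U_1+ug_-V_1)\big]\big[\rho+i(sg_+U_2+ug_-V_2)\big]
+\rho(b_1+ig_-\E_1)(\bar b_2-ig_-\Eb_2),\nonumber\\
T_1=\rho+s^2g_+^2\Eb_1\E_2+u^2g_-^2\E_1\Eb_2 .\nonumber
\end{gather}
Here $\Gamma_l=G^2|V_{ud}|^2f^2M^3\rho\delta^2/(8\pi)$ is the laser-free width.

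The bracket in $K$ is a polynomial $\sum_{n=1}^4k_ns^n$ in $s=1/(1+v)$. Integration by parts gives
\begin{equation}
\int_0^\infty dv\,s^ne^{vX}=\frac{X^{n-1}}{(n-1)!}\,e^{-X}{\rm E}_1(-X)+p_n(X),
\end{equation}
where ${\rm E}_1$ is the exponential integral, $p_1=0$, $p_2=1$, $p_3=(1+X)/2$ and $p_4=(2+X+X^2)/6$. Hence
\begin{equation}\label{closed}
K=\mathcal R\,e^{-X}{\rm E}_1(-X)+\mathcal S,\qquad \mathcal S=\sum_nk_np_n(X),
\end{equation}
and $\mathcal R=\sum_nk_nX^{n-1}/(n-1)!$ is
\begin{align}
\mathcal R={}&\rho^2\mu+\frac\rho y\big[\sigma-(1-X)b_1\bar b_2\big]-\frac{i\rho g_-}{y}(1-X)(\E_1\bar b_2-b_1\Eb_2)\nonumber\\
&+\frac{i\rho}y\Big[g_+\big(X-\tfrac12X^2\big)(U_1-U_2)+g_-\big(1-2X+\tfrac12X^2\big)(V_1-V_2)\Big]\nonumber\\
&+\frac{X^3}{6y^2}\big(g_+^2\Eb_1\E_2+g_-^2\E_1\Eb_2\big)+\frac{g_-^2\sigma}{y}(1-X)\E_1\Eb_2\nonumber\\
&-\frac1y\Big[g_+^2\big(\tfrac12X^2-\tfrac16X^3\big)U_1U_2+g_+g_-\big(X-X^2+\tfrac16X^3\big)(U_1V_2+V_1U_2)\nonumber\\
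&\qquad\quad+g_-^2\big(1-3X+\tfrac32X^2-\tfrac16X^3\big)V_1V_2\Big].\label{R}
\end{align}
Since $b_j=O(y)$ and $\sigma=O(y^2)$, the function $\mathcal R$ is regular at $y=0$.

We next check convergence at large $\theta$. Let $|\E|\le L$ and put $x(\theta)=\theta\mu=-iX$. Directly from the definitions,
\begin{equation}\label{basic}
|b_j|\le\frac{L|\theta|}2,\quad \Big|\frac{db_j}{d\theta}\Big|\le L,\quad |\sigma|\le\frac{L^2|\theta|^2}{12},\quad
\frac{dx}{d\theta}=\rho+\frac{b_1\bar b_1+b_2\bar b_2}2 .
\end{equation}
For real $\theta>0$, let $B=\max_j|b_j|$. Within a distance $B/L$ of the corresponding end point, $|a-\langle a\rangle|$ falls from $B$ with slope at most $L$. Integrating its square gives
\begin{equation}\label{cubic}
\theta\sigma\ge\frac{B^3}{3L},\qquad\text{so}\qquad B^2\le(3Lx)^{2/3},\quad x\ge\rho\theta .
\end{equation}
If the $v$ contour is turned to a ray in the upper half-plane on which $|s|\le\sqrt2$ and $|e^{vX}|\le e^{-\kappa|v|}$, then
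\begin{equation}\label{Kbound}
|K|\le\frac{2\sup|T_1|}{\kappa|\theta|^2}+\frac{2\sup|T_0|}{\kappa^2|\theta|}.
\end{equation}
For real $\theta>0$ we take the imaginary axis, where $\kappa=x$, $T_1=O(1)$ and $T_0=O(1+B^2)$. Using also $K(-\theta^*)=K(\theta)^*$, we obtain
\begin{equation}\label{decay}
K=O(|\theta|^{-7/3})\qquad\text{uniformly in }t .
\end{equation}

This justifies calling $W_l$ a rate. Multiply the amplitudes (\ref{amp}) by a smooth switching function $\gamma(t/T)$ of compact support, with $\gamma(0)=1$. The product $\gamma(t_1/T)\gamma(t_2/T)$ differs from $\gamma(t/T)^2$ by $O(\min\{1,\theta^2/T^2\})$, and $t$ ranges over a length $O(T)$. Since $\theta^2K$ is bounded near the origin, (\ref{decay}) gives
\begin{equation}\label{switch}
\mathsf P=\int\gamma(t/T)^2\,W_l\,d\tau+O(T^{-1/3}).
\end{equation}
In a periodic wave, the cycle average of $W_l$ is thus the rate per unit proper time summed over all photon numbers.

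\subsection{Passage to imaginary time}

We now assume that $\E/2$ is holomorphic and bounded by $\chi_0$ in a strip $|{\rm Im}\,\tau|\le1/\omega_0$, and that
\begin{equation}\label{hyp}
|g_\pm|\le g\le\frac1{10},\qquad
h\equiv\min\Big\{\frac1{2\epsilon},\frac{\sqrt\rho}{4\chi_0}\Big\}\ge1,\qquad \epsilon=\frac{\omega_0}M .
\end{equation}
This covers monochromatic waves and, for example, Gaussian pulses. The bounds (\ref{basic}) hold for $|{\rm Im}\,\theta|\le1/\epsilon$, also for $\bar b_j$, with $L=2\chi_0$. Note that $Lh\le\sqrt\rho/2$. We shall lower the $\theta$ contour to ${\rm Im}\,\theta=-h$. By symmetry it is enough to study $\theta=\vartheta-iy'$ with $\vartheta\ge0$ and $0\le y'\le h$.

Let $\hat B$ be the largest of $|b_j|,|\bar b_j|$ at this $\theta$. For $|u|,|s|\le\sqrt2$, the inequality $L^2\le\rho/4$ gives
\begin{equation}\label{Tbound}
|T_1|\le2\rho,\qquad |T_0|\le(\rho+2\sqrt2\,gL\hat B)^2+\rho(\hat B+gL)^2\le3\rho(\rho+\hat B^2).
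\end{equation}

\emph{The region $\vartheta\ge h$.} Take $B$ at the real point $\vartheta$. There $dx/d\theta$ is real, so (\ref{basic}) gives $|{\rm Im}\,dx/d\theta|\le2BLy'+L^2y'^2$ at $\theta$. Integrating in $y'$,
\begin{equation}
|{\rm Re}\,x(\theta)-x(\vartheta)|\le BLh^2+\tfrac13L^2h^3\le\frac{B^3}{6L}+\tfrac43L^2h^3\le\tfrac12x(\vartheta).
\end{equation}
The second step is Young's inequality. The third uses (\ref{cubic}) and $L^2h^3\le\rho\vartheta/4$. Thus ${\rm Re}\,x>0$, the kernel is holomorphic, and (\ref{Kbound}) holds on the imaginary $v$ axis with $\kappa=x(\vartheta)/2$. Since $\hat B^2\le2B^2+\rho/2$, Eqs.~(\ref{cubic}) and (\ref{Tbound}) yield
\begin{equation}\label{far}
|K|\le44\,\vartheta^{-3}+63\,h^{-2/3}\vartheta^{-7/3}.
\end{equation}

\emph{The region $\vartheta\le h$.} Here $|\theta|^2\le2h^2$, so $|\sigma|\le\rho/24$ and $\hat B^2\le\rho/8$. In particular $\ln\mu$ is holomorphic. Apart from the pole of $\mathcal S$, the only singularity of (\ref{closed}) comes from the term $-\ln(-y)$ in ${\rm E}_1(-X)$, whose cut is the negative imaginary $\theta$ axis. On the side $y'=h$ we have $-0.05\le\arg X\le\pi/4+0.05$ and $|X|\ge23\rho h/24$. The ray $\arg v=3\pi/4$ has $|u|,|s|\le\sqrt2$ and allows $\kappa=\rho h/2$. This gives $|K|\le35/h^3$.

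The contour can therefore be moved to the line ${\rm Im}\,\theta=-h$, with a detour along both sides of the cut and clockwise around the origin. On the line, $|e^{-\delta y}|=e^{-\delta h}$ and $\int|K|\,d\vartheta\le2(35+22+48)/h^2$. Across the cut, ${\rm E}_1$ jumps by $2\pi i$, which contributes $2\pi\int_0^hdy\,e^{-y(1+\sigma)}\mathcal R$. The origin contributes $2\pi\mathcal P$, where $\mathcal P=-{\rm Res}_{y=0}\,e^{-\delta y}\mathcal S$. Near $y=0$,
\begin{equation}
\mathcal S=\frac{\rho^2+4\rho g_-^2\chi^2}{y}+\frac{6\rho+g_+^2(2+\rho y)\Eb_1\E_2+g_-^2(2-5\rho y)\E_1\Eb_2}{6y^2}+O(1).
\end{equation}
Also $\Eb_1\E_2=4\chi^2-8\eta y+O(y^2)$, and $\E_1\Eb_2$ has the opposite sign of $\eta$. Hence
\begin{equation}
\mathcal P=\rho(1-2\rho)+\tfrac23(2-3\rho)(g_+^2+g_-^2)\chi^2+\tfrac83(g_+^2-g_-^2)\eta .
\end{equation}
We have proved that, under (\ref{hyp}) and for every $t$,
\begin{equation}\label{laplace}
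\bigg|\,\rho\delta^2\,\frac{W_l}{\Gamma_l}-\mathcal P-\int_0^hdy\,e^{-y(1+\sigma)}\,\mathcal R\,\bigg|\le\frac{34}{h^2}\,e^{-\delta h}.
\end{equation}
The exponent contains the squared Kibble mass $1+\sigma$ of the pion at the imaginary time $\theta=-iy$. Expanding the integrand generates the corrections to all orders in the field and its derivatives. Without a field, $\mathcal R=\rho^3$ and $\rho(1-2\rho)+\rho^3=\rho\delta^2$, as required.

\subsection{Violation of the sum rule}

Put $\mathcal F(y)=e^{-y\sigma}\mathcal R-\rho^3$. Replace $a(t')$ by $a(t+\lambda(t'-t))$, and likewise $\bar a$. This changes $\theta$ into $\lambda\theta$ in $\sigma$, $b_j$ and $\E_j$, and multiplies $\E_j$ by $\lambda$. The resulting function $\sum_{n\ge2}\lambda^n\mathcal F_n(y)$ is holomorphic for $|\lambda|\le1/(\epsilon'y)$, where $\epsilon'=\max\{\epsilon,L\}$.

On this disc, $L_\lambda=|\lambda|L$ obeys $L_\lambda y\le1$. Hence $|\sigma|\le1/12$ and $|X|\le Y\equiv13y/12$. Bounding (\ref{R}) term by term gives
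\begin{align}
\frac{|\mathcal R-\rho^3|}{L_\lambda^2}\le{}&\rho\Big[\frac{y^2+y}{12}+\frac{y(1+Y)}4\Big]+\rho g\,(2+4Y+Y^2)\nonumber\\
&+g^2\Big[\frac{Y^3}{3y^2}+\frac{1+Y}{12y}+\frac{1+5Y+4Y^2+\frac23Y^3}{4y}\Big].
\end{align}
Together with $|e^{-y\sigma}-1|\le L_\lambda^2y^3e^{y/12}/12$, this implies
\begin{equation}
|\mathcal F|\le L_\lambda^2\,\mathcal M(y),\qquad \mathcal M(y)=e^{y/12}(1+y)^3\big(\rho+g^2/y\big).
\end{equation}
Cauchy's inequality then gives $|\mathcal F_n|\le L^2\mathcal M\,(\epsilon'y)^{n-2}$.

For $y\le h$ we have $\epsilon'y\le1/2$. The terms with $n\ge4$ therefore contribute to the integral in (\ref{laplace}) at most
\begin{equation}\label{err1}
2L^2\epsilon'^2\int_0^\infty dy\,e^{-y}y^2\mathcal M\le684\,(\rho+g^2)L^2\epsilon'^2 .
\end{equation}
Extending the integral of $\rho^3+\mathcal F_2+\mathcal F_3$ to infinity costs at most
\begin{equation}\label{err2}
e^{-h}+\tfrac14(\rho+g^2)\,e^{-h/2}\int_0^\infty dy\,(1+y)^4e^{-5y/12}\le740\,e^{-h/2}.
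\end{equation}

It remains to find $\mathcal F_2$ and $\mathcal F_3$. From $b_{1,2}=\pm\E\theta/2+\dot\E\theta^2/12+\dots$ we get, through third order in $\lambda$,
\begin{gather}
\sigma=-\tfrac13\chi^2y^2,\qquad b_1\bar b_2=\chi^2y^2+\tfrac23\eta y^3,\qquad i(\E_1\bar b_2-b_1\Eb_2)=-4\chi^2y-\tfrac{16}3\eta y^2,\nonumber\\
i(U_1-U_2)=4\chi^2y-\tfrac83\eta y^2,\qquad i(V_1-V_2)=4\chi^2y+\tfrac83\eta y^2 .
\end{gather}
Inserting these into (\ref{R}) and integrating,
\begin{align}
\int_0^\infty\! e^{-y}\mathcal F_2\,dy&=4\rho\chi^2\Big[\frac{3\rho^2+2\rho-2}6+\delta\big(\rho g_++(2-\rho)g_-\big)+\frac{\rho^2}6(g_+^2+g_-^2)\Big],\\
\int_0^\infty\! e^{-y}\mathcal F_3\,dy&=\frac{8\rho\eta}3\Big[\frac{3\rho-1}2-\rho(2-3\rho)g_++(3-8\rho+3\rho^2)g_--\rho^2(g_+^2-g_-^2)\Big].
\end{align}
Adding $\mathcal P$ and collecting the errors (\ref{laplace}), (\ref{err1}) and (\ref{err2}), we reach the main result. Under (\ref{hyp}), at every instant,
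\begin{equation}\label{main}
\boxed{\begin{gathered}
\frac{W_l}{\Gamma_l}=1+c_l\,\chi^2+d_l\,\eta+\Delta_l,\\
|\Delta_l|\le\frac{3000\,(\rho+g^2)\,\chi_0^2\,(\epsilon^2+4\chi_0^2)+800\,e^{-\delta h/2}}{\rho\delta^2},
\end{gathered}}
\end{equation}
with
\begin{align}
c_l&=\frac{2(3\rho^2+2\rho-2)}{3\delta^2}+\frac{4M}{f}\Big(\frac{F_V}{\delta}-F_A\Big)+\frac{M^2}{f^2}\,\frac{2+\rho}{3\rho}\,(F_V^2+F_A^2),\label{c}\\
d_l&=\frac{4}{3\delta^2}\Big[3\rho-1-2\rho(2-3\rho)g_++2(3-8\rho+3\rho^2)g_-+\frac{2(1-\rho^3)}{\rho}(g_+^2-g_-^2)\Big].\label{d}
\end{align}

Finally, for a periodic wave with cycle-averaged rates $W_l^{\rm av}$, we define the proper lifetime and the ratio of the two channels by
\begin{equation}
\tau_\pi=\frac1{W_\mu^{\rm av}+W_e^{\rm av}},\qquad R_{e/\mu}=\frac{W_e^{\rm av}}{W_\mu^{\rm av}} .
\end{equation}
The laboratory lifetime contains, in addition, the classical time dilation of the pion \cite{NF}.

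\section{Results and Discussion}

We use $M=139.570$ MeV, $m_\mu=105.658$ MeV, $m_e=0.5110$ MeV, $f=130.2$ MeV, $F_V=0.0254$ and $F_A=0.0119$ \cite{PDG}. We may then take $g=0.02$. The value $\chi=1$ corresponds to $9.9\times10^{20}$ V/cm. Table~\ref{tab} lists the coefficients.

\begin{table}[h]
\caption{The three terms of Eq.~(\ref{c}), their sum, and the coefficient (\ref{d}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$l$&$\rho$&pointlike&interference&structure&$c_l$&$d_l$\\ \hline
$\mu$&$0.5731$&$0.481$&$0.204$&$0.001$&$0.686$&$5.2$\\
$e$&$1.340\times10^{-5}$&$-1.333$&$0.058$&$44.96$&$43.69$&$68$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Decay rate.} Take a monochromatic wave of any polarization, with rest-frame frequency and peak field in the range
\begin{equation}\label{range}
\omega\le10^{-4}M\simeq14\ {\rm keV},\qquad 10^{-100}\le\chi_{\max}\le3\times10^{-6}.
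\end{equation}
The upper limit is $3\times10^{15}$ V/cm, and the lower one only serves to make the exponential in (\ref{main}) negligible. With $\epsilon=10^{-4}$ we can choose $\chi_0=2.72\,\chi_{\max}$. Then $\chi_0^2\le15\chi_{\rm rms}^2$, and $h>110$ in both channels. The cycle average of $\eta$ is at most $\epsilon\chi_{\rm rms}^2$ in modulus. Equation (\ref{main}) gives
\begin{equation}
\Big|\frac{W_\mu^{\rm av}}{\Gamma_\mu}-1-c_\mu\chi_{\rm rms}^2\Big|\le0.004\,\chi_{\rm rms}^2,\qquad
\Big|\frac{W_e^{\rm av}}{\Gamma_e}-1-c_e\chi_{\rm rms}^2\Big|\le0.03\,\chi_{\rm rms}^2 .
\end{equation}
The sum rule thus fails in both channels. At fixed $\xi$ we have $\chi_{\max}=\xi\omega/M$, so the whole correction, including the part linear in $F_V$, is of order $\omega^2$. For the current (\ref{current}) there is no term of order $(\omega/M)^{4/3}$, in contrast with the estimate of \cite{GNS}.

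\emph{Lifetime.} The laser-free ratio at this order is $R^0_{e/\mu}=1.283\times10^{-4}$. Adding the two channels gives, throughout (\ref{range}),
\begin{equation}\label{life}
\frac{\tau_\pi}{\tau_\pi^0}-1=-(0.69\pm0.01)\,\chi_{\rm rms}^2 .
\end{equation}
Here and in (\ref{ratio}), the error is a mathematical bound for the stated inputs. The field shortens the proper lifetime, so there is no Zeno effect. For a pion at rest in a circular wave of $10^8$ V/cm, the relative change is $-7\times10^{-27}$.

The same bound (\ref{main}) holds at every instant for an analytic pulse. A separate argument covers any smooth pulse of finite duration, at any intensity. If $t$ lies at a distance $D$ from the pulse, $K$ has its vacuum value for $|\theta|<2D$. By (\ref{decay}), $W_l-\Gamma_l=O(D^{-4/3})$, which is integrable. Equation (\ref{switch}) then gives
\begin{equation}
\lim_{T\to\infty}\big(\mathsf P-\mathsf P_{\rm vac}\big)=\int(W_l-\Gamma_l)\,d\tau,
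\end{equation}
and the right side is finite. No part of the change is proportional to the observation time, so the mechanism of \cite{KL} does not alter the pion lifetime. In that work a delta-function term of weight $\cos^2(S/2)$ is kept, where $S$ is the phase acquired in the pulse, and a principal-value term is dropped. The square of the dropped term also grows linearly with $T$ and supplies the weight $\sin^2(S/2)$.

\emph{Branching ratio.} In the range (\ref{range}),
\begin{equation}\label{ratio}
\frac{R_{e/\mu}}{R^0_{e/\mu}}-1=+(43.0\pm0.1)\,\chi_{\rm rms}^2 .
\end{equation}
A pointlike pion would give $-1.81\,\chi_{\rm rms}^2$. The reversal comes from the last term of (\ref{c}). It describes absorption and stimulated emission at the structure-dependent vertex, which is not helicity suppressed. The term linear in $F_A$ cancels between the channels, leaving
\begin{equation}
c_e-c_\mu=-1.814-5.76\,F_V+5.71\times10^4\,(F_V^2+F_A^2).
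\end{equation}
This is positive for every $F_A$ once $|F_V|>0.006$. The anomaly gives $F_V=0.027$, so it fixes the sign by itself.

\emph{Truncated sums.} The large effects in \cite{Mouslih} can be recovered from the soft limit of (\ref{prob}). For a pion at rest in a circular wave, let $\omega\to0$ at fixed $z_0=|q|E_0/\omega^2$. The $n$-photon amplitude tends to the vacuum amplitude times a Bessel function. The channels with $|n|\le N$ then carry the fraction
\begin{equation}
\mathcal N_l=\frac12\int_0^\pi d\alpha\,\sin\alpha\sum_{|n|\le N}J_n^2\Big(\frac{z_0\beta_l\sin\alpha}{1-\beta_l\cos\alpha}\Big),\qquad \beta_l=\frac{1-\rho}{1+\rho},
\end{equation}
where $\alpha$ is the polar angle of the lepton and $\beta_l$ its speed. The function $wJ_n^2(w)$ is bounded and oscillates about $1/\pi$ at large $w$. Hence $\mathcal N_l\sim(2N+1)/(2z_0\beta_l)$ as $z_0\to\infty$ at fixed $N$. The apparent lifetime grows linearly with $E_0$, and the apparent ratio tends to
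\begin{equation}
R^0_{e/\mu}\,\beta_\mu/\beta_e=3.48\times10^{-5}
\end{equation}
for every $N$. This matches the common plateau reported in \cite{Mouslih}, with branching ratios of about $99.996\%$ and $0.003\%$. Both effects measure only the weight of the omitted channels.

\emph{Limits of the calculation.} The experimental error $\pm0.0017$ on $F_V$ changes $c_\mu$ by about $0.02$ and $c_e$ by about $5$. Terms of order $p^6$, such as the momentum dependence of the form factors, are not covered by our bounds, nor are radiative corrections. We expect them to shift the structure-dependent terms by tens of percent, but this is only an estimate. The condition $\chi_0\ll m_l/M$ reflects a real singularity: in a constant crossed field, $K$ has a branch point at $\theta=-i\sqrt{3\rho}/\chi$. For stronger fields one must use (\ref{rate}) and (\ref{closed}) directly.

\section{Conclusions}

We have summed all photon exchanges in leptonic pion decay for an arbitrary plane wave, with the hadronic current complete through order $p^4$. For analytic waveforms the rate reduces to an elementary integral with an exponentially small remainder, and the violation of the sum rule follows with an explicit error bound. A weak, low-frequency wave shortens the proper lifetime by the fraction $0.69\,\chi_{\rm rms}^2$ and raises $R_{e/\mu}$ by the fraction $43\,\chi_{\rm rms}^2$, the latter because of the pion structure. Both shifts are far too small to observe with present lasers. The much larger effects proposed earlier, from truncated sums or from finite pulses, are absent from the total pion decay rate.

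\end{document}
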